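\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\GO}{\mathfrak{G}^{\mathsf{O}}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\IC}{\mathrm{IC}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\oraj}{oraj}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\ch}{ch}

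\title[Degrees of $Q$-Grothendieck polynomials and regularity]{Degrees of $Q$-Grothendieck polynomials and regularity of symmetric matrix Schubert varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the degree of every $Q$-Grothendieck polynomial in any finite number of variables, settling the case left open by Pechenik and St.~Denis. We also give exact combinatorial formulas for the Castelnuovo--Mumford regularity of all symmetric matrix Schubert varieties and for the degrees of all orthogonal Grothendieck polynomials. These varieties need not be Cohen--Macaulay. We show that they are Du~Bois and describe all of their local cohomology in terms of Bruhat order. In the vexillary case, the formulas reduce to a greedy labeling of an involution.
\end{abstract}

\maketitle

\section{Introduction}

The degree of a \emph{Grothendieck polynomial} determines the \emph{Castelnuovo--Mumford regularity} of the corresponding \emph{matrix Schubert variety}. This was observed in \cite{RRR}, and O.~Pechenik, D.~Speyer, and A.~Weigandt \cite{PSW} then computed the degree for every permutation. O.~Pechenik and M.~St.~Denis \cite{PS} took up the shifted setting. They found the degree of the \emph{$P$-Grothendieck polynomial} $GP_{\lambda,n}$ of T.~Ikeda and H.~Naruse \cite{IN}, and deduced an upper bound on the regularity of vexillary skew-symmetric matrix Schubert varieties. J.~Chou \cite{Chou} has since replaced that bound by an exact formula for all skew-symmetric matrix Schubert varieties.

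This leaves symmetric matrices and the associated \emph{$Q$-Grothendieck polynomials} $GQ_{\lambda,n}$. In \cite[\S6]{PS}, the degree of $GQ_{\lambda,n}$ is found for special shapes, and $\deg GQ_{\lambda,n}-\deg GP_{\lambda,n}$ is shown to lie between $\ell(\lambda)$ and $n$. Our combinatorial theorem covers all shapes. We set $\lambda_i=0$ for $i>\ell(\lambda)$.

\begin{theorem}\label{thm:Q}
Let $\lambda$ be a nonempty strict partition with at most $n$ parts. Let $\Delta=(\Delta_1,\dots,\Delta_\ell)$ be the largest partition inside $\lambda$ whose parts differ by at least two. If $\Delta_\ell>1$, let $m$ be the least $k\ge0$ with $\lambda_{\ell+1-k}=2k$. Then
\[
\deg GQ_{\lambda,n}=\begin{cases}
|\Delta|+2n\ell-\ell^2+\min(m,n-\ell), & \text{if }\Delta_\ell>1;\\
|\Delta|+2n\ell-\ell^2, & \text{if }\Delta_\ell=1.
\end{cases}
\]
\end{theorem}

Together with \cite[Theorem~1.1]{PS}, this shows that $\deg GQ_{\lambda,n}-\deg GP_{\lambda,n}$ equals $\min(n,\ell+m)$ in the first case and $n$ in the second.

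We turn to regularity. For an involution $y\in S_n$ with permutation matrix $A_y$, the \emph{symmetric matrix Schubert variety} $X_y$ consists of the complex symmetric $n\times n$ matrices $A$ with $\rank A_{[i][j]}\le\rank (A_y)_{[i][j]}$ for all $i,j$. Here $A_{[i][j]}$ is the northwest $i\times j$ submatrix. We give $X_y$ its reduced structure and write $\hat\ell(y)$ for its codimension. Its $K$-class is the \emph{orthogonal Grothendieck polynomial} $\GO_y$ \cite{WY,MP}.

Unlike their generic and skew-symmetric counterparts, these varieties can fail to be normal or Cohen--Macaulay \cite{Brion,Pin}. The degree of $\GO_y$ therefore need not determine the regularity, and the method of \cite{RRR,PSW,Chou} is unavailable. Moreover, a pipe dream formula for $\GO_y$ is known only for vexillary $y$, by E.~Marberg, A.~Morales, and T.~Yu \cite{MMY}. We know of earlier regularity formulas only for special families, such as symmetric determinantal varieties \cite{Conca}.

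A \emph{clan} $\gamma$ is an involution $z\in S_n$ with a sign on each fixed point. A \emph{labeling} of $\gamma$ is a vector $\nu\in(\frac12\Z_{\ge0})^n$ such that:
\begin{itemize}
\item[(L1)] $\nu_i$ is an odd integer if $i$ has sign $+$, and an even integer if $i$ has sign $-$, while $\nu_i=\nu_{z(i)}\notin\Z$ if $z(i)\ne i$;
\item[(L2)] if $i<j$ and $z(i)<z(j)$, then $\nu_i\ge\nu_j$, with equality only if $i$ and $j$ are both fixed.
\end{itemize}
Choosing $\nu_n,\nu_{n-1},\dots,\nu_1$ in turn as small as possible gives the coordinatewise smallest labeling $\nu(\gamma)$. By analogy with the Rajchgot indices of \cite{PSW,Chou}, put
\[
\oraj(\gamma)=\binom{n+1}{2}-\sum_i\nu(\gamma)_i .
\]
Let $\alt(y)$ be the clan on $y$ whose signs alternate and end with $+$.

\begin{theorem}\label{thm:vex}
If $y$ is vexillary, or more generally if $X_y$ has rational singularities, then
\[
\deg\GO_y=\oraj(\alt(y))\qquad\text{and}\qquad \reg X_y=\tfrac12\oraj(\alt(y))-\hat\ell(y).
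\]
\end{theorem}

For general $y$, other clans contribute. Let $h_i(z)=\#\{a\le i: z(a)>i\}$. Let $\sigma_i(\gamma)$ be the number of plus signs minus the number of minus signs in positions greater than $i$. For a clan $\gamma$ on $z$, consider the following order ideal in the Bruhat order on involutions:
\[
\J(\gamma)=\bigl\{w\le z:\ h_i(z)-h_i(w)\ge\max\bigl(\sigma_i(\gamma)-1,\,-\sigma_i(\gamma)\bigr)\text{ for }0\le i\le n\bigr\}.
\]
For $y\in\J(\gamma)$, let $\mathsf b_e(y,\gamma)$ be the rank of the reduced homology $\widetilde H_{e-1}$ of the order complex of $\{w\in\J(\gamma):w>y\}$. The empty poset has $\mathsf b_0=1$. For $y\notin\J(\gamma)$, set $\mathsf b_e(y,\gamma)=0$.

Call $y$ \emph{padded} if membership in $X_y$ depends only on the northwest $\lfloor n/2\rfloor\times\lfloor n/2\rfloor$ submatrix. Appending $n$ fixed points makes any $y$ padded, and changes neither $\GO_y$ nor $\reg X_y$. So our main algebraic result applies to every symmetric matrix Schubert variety.

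\begin{theorem}\label{thm:all}
For every padded involution $y$,
\begin{align*}
\reg X_y&=\max\bigl\{\tfrac12\oraj(\gamma)-\hat\ell(y)-e:\ \mathsf b_e(y,\gamma)\neq0\bigr\},\\
\deg\GO_y&=\max\bigl\{\oraj(\gamma):\ \textstyle\sum_e(-1)^e\,\mathsf b_e(y,\gamma)\ne0\bigr\}.
\end{align*}
Moreover, $X_y$ is Cohen--Macaulay if and only if $\mathsf b_e(y,\gamma)=0$ for all $\gamma$ and all $e>0$.
\end{theorem}

The proof has three parts. An integral computation shows that labelings index the square-integrable Borel eigenforms on an orbit. The same computation shows that $X_y$ is a log canonical center, hence Du~Bois. Hodge theory then yields an analogue of Hochster's formula for the local cohomology of $X_y$. The resulting formulas are exact and finite, but they involve poset homology. We do not have a greedy rule valid for all $y$.

Section~\ref{sec:bg} contains background. Section~\ref{sec:Q} proves Theorem~\ref{thm:Q} and is independent of what follows. Sections~\ref{sec:forms} and~\ref{sec:lc} prove Theorems~\ref{thm:vex} and~\ref{thm:all}, respectively.

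\section{Background}\label{sec:bg}

\subsection{Combinatorial background: Tableaux, involutions, and clans}
We draw shifted diagrams in French notation and write $(i,d)$ for the $d$th box of row $i$. The boxes with a given $d$ form \emph{diagonal $d$}. The box right of $(i,d)$ is $(i,d+1)$, and the box above it is $(i+1,d-1)$. We encode the letters $k'$ and $k$ as $2k-1$ and $2k$.

A \emph{tableau on $n$ letters} fills each box with a nonempty subset of $[2n]$ so that:
\begin{itemize}
\item $\max T(i,d)\le\min T(i,d+1)$, with equality only at an even value;
\item $\max T(i,d)\le\min T(i+1,d-1)$, with equality only at an odd value.
\end{itemize}
Write $|T|$ for the number of entries. Then $GQ_{\lambda,n}=\sum_T(-1)^{|T|-|\lambda|}\prod_{a\in T}x_{\lceil a/2\rceil}$, summed over tableaux of shape $\lambda$ on $n$ letters \cite{IN}. Its degree $\dd(\lambda,n)$ is the maximum of $|T|$.

An \emph{arc} of an involution is a $2$-cycle $(a,b)$ with $a<b$. We call $a$ an \emph{opener} and $b$ a \emph{closer}. Bruhat order on involutions is graded by $\hat\ell$, and is EL-shellable and Eulerian \cite{Incitti}. Hence, for each $y$, the involutions $w>y$ form the face poset of a regular CW complex, with $w$ a cell of dimension $\hat\ell(w)-\hat\ell(y)-1$ \cite{Bjorner}.

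For $1\le i<n$, the clans fall into \emph{$i$-classes} of three kinds:
\begin{itemize}
\item[(a)] $\{\beta\}$, where $i$ and $i+1$ are fixed points of equal sign;
\item[(b)] $\{\beta_1,\beta_2,\beta^+\}$, having $+-$, $-+$, and an arc in positions $i,i+1$, and agreeing elsewhere;
\item[(c)] in all other cases, $\{\beta,\beta^+\}$, related by swapping positions $i$ and $i+1$, where $\beta^+$ has the larger involution.
\end{itemize}
We call $\beta_1,\beta_2$ in (b) and $\beta$ in (c) the \emph{lower} members of their classes.

Clans index the $\mathrm{GL}_p\times\mathrm{GL}_q$-orbits on the flag variety, for $p+q=n$. The $i$-classes are the fibers of the map to orbits on the $i$th minimal partial flag variety, and $\beta^+$ is dense in its class; see \cite{Wyser}. Write $\preceq$ for closure order. Thus, if $\gamma$ is lower in its $i$-class, then
\begin{equation}\label{eq:lift}
\beta\preceq\gamma^+\iff\text{some member of the $i$-class of $\beta$ is $\preceq\gamma$}.
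\end{equation}
B.~Wyser's description of $\preceq$ \cite{Wyser} reads as follows in our notation. For clans $\beta$ on $w$ and $\gamma$ on $z$,
\begin{equation}\label{eq:wyser}
\beta\preceq\gamma\iff w\le z\ \text{ and }\ h_i(w)+|\sigma_i(\beta)-\sigma_i(\gamma)|\le h_i(z)\ \text{ for }0\le i\le n .
\end{equation}
We need two consequences. First, $\sigma_i(\alt(w))\in\{0,1\}$, and $h_i+\sigma_i\equiv n-i\pmod 2$ for every clan. Hence
\begin{equation}\label{eq:J}
\J(\gamma)=\{w:\alt(w)\preceq\gamma\}.
\end{equation}
Second, in an $i$-class of kind (b),
\begin{equation}\label{eq:join}
\beta^+\preceq\gamma\iff\beta_1\preceq\gamma\text{ and }\beta_2\preceq\gamma.
\end{equation}
Indeed, the rank numbers of the three clans differ only in $h_i$ and $\sigma_i$. There, the left side of the inequality in \eqref{eq:wyser} for $\beta^+$ is the maximum of those for $\beta_1$ and $\beta_2$.

\subsection{Algebraic background: Orbits, weights, and regularity}
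Let $V$ be the space of symmetric $n\times n$ matrices, $N=\binom{n+1}2$ its dimension, $S=\C[V]$, and $V^\circ$ the invertible locus. The lower triangular group $B$ acts by $g\cdot A=gAg^{\mathsf T}$. Its orbits on $V^\circ$ are the affine varieties $O_z=B\cdot A_z$. The closure of $O_z$ in $V$ is $X_z$, and $O_z\subseteq X_y$ if and only if $y\le z$ \cite{RS,BC}.

Let $P_i\supset B$ be the $i$th minimal parabolic subgroup. Suppose that $z(i)<z(i+1)$ and that $i,i+1$ are not both fixed. Then $z'=s_izs_i$ covers $z$, and the action map is an isomorphism \cite{RS}
\begin{equation}\label{eq:complex}
P_i\times^BO_{z'}\xrightarrow{\ \sim\ }O_z\cup O_{z'}.
\end{equation}

A function or differential form $\phi$ has \emph{weight} $\mu$ if $t^*\phi=t^\mu\phi$ for all diagonal $t$. Its degree is then $|\mu|/2$. In a finite-dimensional $B$-module of functions or forms, a vector of lexicographically largest weight is a $B$-eigenvector.

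Let $\omega_S$ be the module of $N$-forms on $V$, and put $E^k_y=\Ext^k_S(\C[X_y],\omega_S)$. Write $\indeg$ for the lowest degree in a graded module. Local duality gives
\begin{equation}\label{eq:reg}
\reg X_y=\max_k\,(N-k-\indeg E^k_y).
\end{equation}
The multigraded Hilbert series of $\C[X_y]$ has the form $\mathcal K_y(t)/\prod_{i\le j}(1-t_it_j)$, and by definition $\GO_y=\mathcal K_y(1-x_1,\dots,1-x_n)$. Dualizing a free resolution gives
\begin{equation}\label{eq:K}
\sum_k(-1)^k\ch E^k_y=\frac{(t_1\cdots t_n)^{n+1}\,\mathcal K_y(t^{-1})}{\prod_{i\le j}(1-t_it_j)} .
\end{equation}
So $\deg\GO_y$ is $2N$ minus the lowest total $t$-degree on the left side.

\section{Degrees of $Q$-Grothendieck polynomials and proof of Theorem~\ref{thm:Q}}\label{sec:Q}

We use three elementary facts about a tableau $T$.
\begin{itemize}
\item[(F1)] The entries of row $i$ are at least $2i-1$.
\item[(F2)] If $(i+1,d)$ has an entry at most $M$, and $d\ge2$ or $M$ is even, then $\max T(i,d)\le M-2$.
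\item[(F3)] A path of $k$ boxes with steps right and up, whose entries lie in $[u,v]$, has at most $v-u+k$ entries.
\end{itemize}
For (F2), put $a=\max T(i,d)$. The path through $(i,d+1)$ shows that $\min T(i+1,d)\ge a+1$, with equality only if $a$ is even. If $d\ge2$, the path through $(i+1,d-1)$ allows equality only if $a$ is odd. Fact (F1) follows from the first path. Fact (F3) holds because consecutive boxes share at most one entry.

The next lemma adapts the short ribbon argument of \cite[Lemma~3.1]{PS}.

\begin{lemma}\label{lem:mono}
If $\mu\subseteq\lambda$ are strict partitions and $\ell(\lambda)\le n$, then $\dd(\mu,n)\le\dd(\lambda,n)$.
\end{lemma}
\begin{proof}
We may assume that $\lambda\setminus\mu$ is one box $\BB_0$, on diagonal $d$. List the boxes of diagonals $d$ and $d+1$ as $\BB_0,\BB_1,\dots$, where $\BB_{j+1}$ is below $\BB_j$ for even $j$ and left of $\BB_j$ for odd $j$. Put $L_j=2n-j$, which is at least $2$ for each of these boxes.

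Let $T$ have shape $\mu$. For $j\ge1$ we have $\max T(\BB_j)\le L_j+1$, except that the bound is $L_j+2$ when $d=1$ and $j$ is even. This is clear for $j=1,2$, since $\BB_2$ has a box above it when $d\ge2$. It follows from (F2) for larger $j$.

Put $2n$ in $\BB_0$, and in each $\BB_j$ replace every entry exceeding $L_j$ by $L_j$. The result is a tableau. Indeed, consecutive ribbon boxes remain compatible. By the bounds above, the box below $\BB_j$ (for odd $j$) or left of $\BB_j$ (for even $j$) has entries at most $L_j$, and $L_j$ has the parity that permits equality.

Let $k$ be the largest index such that $T(\BB_k)$ has an entry exceeding $L_k$. If there is none, we are done. By parity, $L_k+1$ cannot lie in both $\BB_k$ and $\BB_{k-1}$. Inductively, all entries of $T(\BB_j)$ exceed $L_j$ for $1\le j<k$.

If $d\ge2$, these boxes are singletons and lose nothing. The box $\BB_k$ loses at most one entry, and $\BB_0$ gains one. If $d=1$, add the odd entry $L_j-1$ to $\BB_j$ for every even $j<k$. This preserves the tableau conditions. Now the boxes $\BB_j$ with $1\le j<k$ lose nothing, $\BB_k$ loses at most two entries, and $\BB_0$ gains two.
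\end{proof}

\begin{lemma}\label{lem:blocks}
Let $\lambda$ be a strict partition with at most $n$ parts and largest part $c$.
\begin{enumerate}
\item If $\lambda=(c,c-1,\dots,c-r+1)$, then $\dd(\lambda,n)\le r(c+2n-2r+1)$.
\item If $\lambda=(2m,2m-1,\dots,1)$, then $\dd(\lambda,n)\le2m(n+1)$.
\item In all cases, $\dd(\lambda,n)\le n(c+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The case $r=0$ is trivial and $r=1$ is (F3). For $r\ge2$, split the shape into three pieces. The first is the path along row $1$ and up the last column to row $r-1$. Its entries are at most $2n-1$, so there are at most $2n+c+r-4$ of them. The second is row $r$, which has at most $2n+c-3r+2$ entries by (F1) and (F3). The rest has shape $(c-2,\dots,c-r+1)$, and its entries lie in $[3,2n-2]$ by (F1) and (F2). By induction it has at most $(r-2)(c+2n-2r-1)$ entries. These three bounds add up to the claim.

(2) The first row and last column form a path with at most $2n+4m-2$ entries. The rest is a staircase with $2m-2$ rows and entries in $[3,2n-2]$. By induction it has at most $(2m-2)(n-1)$ entries.

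(3) Fix $k$. By (F2), each of the $c$ diagonals has at most one box meeting $\{2k-1,2k\}$. Suppose a box on diagonal $d\ge2$ contains both values. Its left neighbor then has entries below $2k-1$, and its upper neighbor, if any, has entries above $2k$. So diagonal $d-1$ contains neither value. The two values therefore occur at most $c+1$ times in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Q}]
Put $D_i=\Delta_i+2(n-i)+1$ and $D=\sum_{i\le\ell}D_i=|\Delta|+2n\ell-\ell^2$. We have $\Delta_i=\min_{j\le i}(\lambda_j-2(i-j))$.

Suppose $\Delta_\ell>1$. If $\lambda_{\ell+1}>0$, then $\Delta_\ell=2$ by maximality. So $m$ exists in either case, and
\begin{equation}\label{eq:m}
\Delta_{\ell+1-k}=2k\ \ (1\le k\le m),\qquad \lambda_{\ell+1-k}\ge2k+1\ \ (0\le k<m).
\end{equation}
If instead $\Delta_\ell=1$, choose $m\ge1$ with $\lambda_{\ell+1-m}=2m-1$. In both cases put $j=\ell+1-m$.

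\smallskip\noindent\textsf{(Upper bound):}
Divide rows $1,\dots,j-1$ into maximal runs along which $\Delta$ drops by exactly two. A run of $r$ rows starting in row $i$ has $\lambda_i=\Delta_i$, and by (F1) it uses $n-i+1$ letters. By Lemmas~\ref{lem:mono} and~\ref{lem:blocks}(1), it has at most
\[
r\bigl(\Delta_i+2(n-i+1)-2r+1\bigr)=D_i+\dots+D_{i+r-1}
\]
entries.

The rows from $j$ onward use $n'=n-\ell+m$ letters. Let $D'=D_j+\dots+D_\ell$. If $\Delta_\ell=1$, then $D'=2mn'$, and Lemma~\ref{lem:blocks}(3) bounds these rows by $D'$. If $\Delta_\ell>1$, then $D'=2mn'+m$, and Lemma~\ref{lem:blocks}(3) gives the bound $D'+n-\ell$. If moreover $n-\ell\ge m$, then $n'\ge2m$, and Lemmas~\ref{lem:mono} and~\ref{lem:blocks}(2) give the bound $D'+m$.

\smallskip\noindent\textsf{(Lower bound):}
Start from the tableau of shape $\Delta$ described in \cite[\S6]{PS}. Every box of row $i$ contains $2i$, the first box also contains $2i-1$, and the last box contains all of $[2i,2n]$. It has $D$ entries. With Lemma~\ref{lem:mono}, this settles the case $\Delta_\ell=1$.

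Now let $\Delta_\ell>1$. For $1\le k\le\min(m,n-\ell)$, put $t_k=2(\ell+k)-1<2n$. Delete the entries exceeding $t_k$ from the box $(\ell+1-k,2k)$, which ends its row in $\Delta$. Add the box $(\ell+2-k,2k-1)$ above it, filled with $[t_k,2n]$. Each $t_k$ is odd and $t_{k-1}<t_k$, so the result is a tableau. It has $D+\min(m,n-\ell)$ entries, and its shape lies in $\lambda$ by \eqref{eq:m}. Apply Lemma~\ref{lem:mono}.
\end{proof}

\section{Square-integrable forms and proof of Theorem~\ref{thm:vex}}\label{sec:forms}

\subsection{Eigenforms}
The stabilizer of $A_z$ in $B$ is the semidirect product of $T_z=\{t:t_it_{z(i)}=1\text{ for all }i\}$ with a connected unipotent group. Its component group has one factor $\{\pm1\}$ for each fixed point. For a clan $\gamma$ on $z$, let $L_\gamma$ be the equivariant rank-one local system on $O_z$ on which the factor at $f$ acts trivially exactly when $\gamma$ and $\alt(z)$ agree at $f$. This is a bijection from clans to irreducible equivariant local systems on orbits in $V^\circ$, and $L_{\alt(z)}$ is trivial.

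The tangent space to $O_z$ at $A_z$ is the coordinate subspace complementary to the Rothe diagram $D(z)=\{(i,j):j<z(i),\ i<z(j)\}$. Let $r_i$ be the size of row $i$ of $D(z)$. The weights of the tangent coordinates add up to $\mu^z$, where
\[
\mu^z_i=n+1-r_i-[\,i<z(i)\,]
\]
and the bracket is $1$ or $0$ according as the condition holds or fails.

We write all weights in the form $\mu_i=\kappa_i+i$. Call $\kappa\in\mathbb R^n$ \emph{compatible} with $z$ if $\kappa_b=\kappa_a+1$ for every arc $(a,b)$. Since $r_a-r_b=b-a$ for each arc, $\kappa^z$ is compatible. At a fixed point $f$ we have $\kappa^z_f=1+\#\{j>f:z(j)>f\}$. This is odd exactly when $f$ has sign $+$ in $\alt(z)$.

An equivariant line bundle on an orbit has an eigensection of weight $\mu$ exactly when the stabilizer acts on the fiber through $\mu$. So the eigensections of $\omega_{O_z}\otimes L_\gamma$ correspond, up to scalars, to the compatible $\kappa\in\Z^n$ that are odd at plus signs and even at minus signs. Through
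\[
\nu_i=(\kappa_i+\kappa_{z(i)})/2,
\]
these are the vectors $\nu\in(\frac12\Z)^n$ satisfying (L1).

Likewise, each compatible $\kappa\in\mathbb R^n$ determines a measure $\tau_{z,\kappa}$ on $O_z$, unique up to a scalar, that $g\in B$ scales by $\prod_i|g_{ii}|^{2\mu_i}$. For integral $\kappa$, it is the squared modulus of the eigenform. Put
\[
I(z,\kappa)=\int_{O_z}e^{-\|A\|^2}\,d\tau_{z,\kappa},\qquad\|A\|^2=\sum_{i,j}|a_{ij}|^2 .
\]
By homogeneity, $I(z,\kappa)<\infty$ if and only if $\tau_{z,\kappa}$ is locally finite on $V$.

\subsection{Convergence}
The rank-one reductions below are modeled on the classical calculation of Gindikin and Karpelevich. We start with the open orbit. Let $f_k=\det A_{[k][k]}$, with $f_0=1$. Setting $\kappa_{n+1}=0$, we have
\begin{equation}\label{eq:ck}
\tau_{\id,\kappa}=\prod_{k=1}^n|f_k|^{-2c_k}\,dA,\qquad c_k=\frac{1-\kappa_k+\kappa_{k+1}}2 .
\end{equation}

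\begin{lemma}\label{lem:cube}
We have $I(\id,\kappa)<\infty$ for all $\kappa\in(0,1)^n$. Also, $\prod_k|f_k|^{-1}$ is locally integrable on $V$.
\end{lemma}
\begin{proof}
Give $a_{ij}$ the weight $(i-j)^2$. The initial form of $\prod_kf_k$ is then the product of the antidiagonal terms, a monomial with all exponents at most $2$. By semicontinuity \cite{DK} and homogeneity, the log canonical threshold of $\prod_kf_k$ is at least $\frac12$. If $1>\kappa_1>\dots>\kappa_n>0$, then all $c_k<\frac12$, so $I(\id,\kappa)<\infty$.

Next suppose $0<\kappa_{i+1}-\kappa_i<1$, so that $c=c_i\in(\frac12,1)$. We claim that
\begin{equation}\label{eq:swap}
I(\id,\kappa)\le C\cdot I(\id,s_i\kappa)
\end{equation}
for some constant $C$. Average the integrand over $g\in\mathrm{SU}(2)$ acting on coordinates $i,i+1$. This action fixes $\|A\|$, Lebesgue measure, and every $f_k$ with $k\ne i$. By Schur complements, $f_i(g\cdot A)=Q(v)$, where $v$ is the first row of $g$ and $Q$ is a binary quadratic form with $\det Q=f_{i-1}f_{i+1}$. For every nondegenerate binary quadratic form,
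\[
\int_{|v|=1}|Q(v)|^{-2c}\,dv\le C\,|\det Q|^{1-2c}\int_{|v|=1}|Q(v)|^{-2(1-c)}\,dv .
\]
To see this, use homogeneity and unitary invariance to take $Q=v_1(\sqrt{1-\epsilon^2}\,v_1-\epsilon v_2)$ with $0<\epsilon\le1$. Then $|\det Q|=\epsilon^2/4$ and the right integral is bounded below. The left integral is $O(\epsilon^{2-4c})$, by comparison with $\int_\C|u(u-\epsilon)|^{-2c}$, which converges since $\frac12<c<1$.

Replacing $\kappa$ by $s_i\kappa$ changes $c_i$ to $1-c$ and adds $c-\frac12$ to $c_{i\pm1}$. This proves \eqref{eq:swap}. Sorting now gives convergence for all $\kappa\in(0,1)^n$ with distinct entries. The region of convergence is convex by H\"older's inequality, so it contains the whole open cube.

Finally, take $\kappa=(\frac12,\dots,\frac12)$ in size $n+1$. Then $c_k=\frac12$ for $k\le n$ and $c_{n+1}>0$, which gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:L2}
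Let $\kappa\in\Z^n$ be compatible with $z$. Then $I(z,\kappa)<\infty$ if and only if $\nu$ is nonnegative and satisfies \textup{(L2)}.
\end{proposition}
\begin{proof}
First let $z=\id$. By \eqref{eq:ck}, convergence requires $c_k<1$ for all $k$. For integral $\kappa$, this says $\kappa_1\ge\dots\ge\kappa_n\ge0$. Conversely, these inequalities give $c_k\le\frac12$, and Lemma~\ref{lem:cube} applies. For general $z$ we induct on $\dim O_z$.

\smallskip\noindent\textsf{(Case 1: every ascent of $z$ joins two fixed points):}
Then $z$ has nested arcs $(1,n),\dots,(k,n+1-k)$ and fixed points in the middle. The variety $X_z$ is the linear space where $a_{ij}=0$ for $i\le k$ and $i+j\le n$. Comparing weights, $\tau_{z,\kappa}$ is the product of three factors: $\prod_{i\le k}|a_{i,n+1-i}|^{2\kappa_i}$, the density \eqref{eq:ck} of the middle block, and Lebesgue measure. So the integral factors, and the claim follows from the case of the identity.

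\smallskip\noindent\textsf{(Case 2: $z(i)<z(i+1)$, where $i$ and $i+1$ are not both fixed):}
Let $z'=s_izs_i$ and $\kappa'=s_i\kappa$. Let $g_u$ have the block $\left(\begin{smallmatrix}0&1\\1&u\end{smallmatrix}\right)$ in positions $i,i+1$ and agree with the identity elsewhere. By \eqref{eq:complex}, the map $(u,A)\mapsto g_u\cdot A$ is an isomorphism $\C\times O_{z'}\to O_z$.

For diagonal $t$ we have $tg_u=g_{ut_{i+1}/t_i}\,s_its_i$. For unipotent $v\in B$ we have $vg_u=g_{u+v_{i+1,i}}v'$, with $v'\in B$ unipotent. Hence the isomorphism carries $d^2u\otimes\tau_{z',\kappa'}$ to $\tau_{z,\kappa}$.

Write $g_u$ as a unitary matrix times $g\in B$. Then $|g_{i+1,i+1}|^2=|g_{ii}|^{-2}=1+|u|^2$, and the other diagonal entries of $g$ have modulus one. Since $\|A\|$ is unitarily invariant,
\[
I(z,\kappa)=I(z',\kappa')\int_\C(1+|u|^2)^{-1-(\kappa_i-\kappa_{i+1})}\,d^2u .
\]
The last factor is finite exactly when $\kappa_i>\kappa_{i+1}$.

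On the other hand, the conditions for $z$ are those for $z'$, transported by $s_i$, together with $\nu_i>\nu_{i+1}$. At an ascent, the pair $(i,i+1)$ has one of five types: opener--opener, closer--closer, closer--fixed, fixed--opener, or closer--opener. For the first four, $\nu_i>\nu_{i+1}$ is equivalent to $\kappa_i>\kappa_{i+1}$ by integrality. For the fifth, both inequalities follow from (L2) for the pair $(z(i),i+1)$, which is among the conditions coming from $z'$. This completes the induction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:vex}}
Let $W_\gamma$ be the graded $S$-module of sections of $\omega_{O_z}\otimes L_\gamma$ that are locally square-integrable on $V$. Take a proper map $Y\to X_z$ from a smooth variety which, over $O_z$, is the cover of degree at most two trivializing $L_\gamma$. A rational top form on $Y$ is regular if and only if it is locally square-integrable. So $W_\gamma$ is an isotypic summand of $H^0(Y,\omega_Y)$, and in particular it is finitely generated.

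\begin{corollary}\label{cor:W}
The $B$-eigenvectors of $W_\gamma$ correspond to the labelings of $\gamma$, and
\[
\indeg W_\gamma=N-\tfrac12\oraj(\gamma).
\]
No weight is the weight of an eigenvector for two different clans.
\end{corollary}
\begin{proof}
The first assertion is Proposition~\ref{prop:L2}. The eigenvector for $\nu$ has degree $(N+|\nu|)/2$, and the lowest component of $W_\gamma$ contains an eigenvector. This gives the formula.

For the last assertion, we recover $\gamma$ from $\kappa$. If $n$ is fixed, then (L2) gives $\kappa_i\ge\kappa_n$ for all $i$. If $(a,n)$ is an arc, then $\kappa_a=\kappa_n-1$, while (L2) gives $\kappa_i\ge\kappa_n$ for $i<a$. So $\kappa$ determines $z(n)$. Delete this cycle and induct. The signs are determined by parity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vex}]
If $X_y$ has rational singularities, then the only nonzero $E^k_y$ is $E_y^{\hat\ell(y)}=W_{\alt(y)}$. Both formulas follow from \eqref{eq:reg}, \eqref{eq:K}, and Corollary~\ref{cor:W}.

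It is known that vexillary $X_y$ have rational singularities, and we recall why. By \cite{Fulton}, the essential rank conditions $(p,q)$ with $p\ge q$ can be ordered so that $p$ weakly increases and $q$ weakly decreases. The subspaces $\C^q\oplus(\C^p)^\perp$ of $\C^n\oplus(\C^n)^*$ then form an isotropic flag. The graph of $A$ is Lagrangian, and meets such a subspace in dimension $q-\rank A_{[p][q]}$. So $X_y$ is an open subset of a Schubert variety in the Lagrangian Grassmannian.
\end{proof}

\begin{example}
For $y=125634$, the variety $X_y$ is cut out by $\rank A_{[4][4]}\le2$ and has codimension $3$. The smallest labeling of $\alt(y)$ is $(4,3,\frac32,\frac12,\frac32,\frac12)$. So $\deg\GO_y=21-11=10$ and $\reg X_y=2$.
\end{example}

\begin{remark}
The same calculation applies to skew-symmetric matrix Schubert varieties, which have rational singularities \cite{Brion}. For a fixed-point-free $z\in S_{2r}$, compatibility becomes $\kappa_b=\kappa_a-1$. Case~1 has no middle block, and the integral in Case~2 is unchanged. So give each arc the least nonnegative integer that exceeds the labels of arcs crossing it on the right by at least one, and those of arcs wholly to its right by at least two. The regularity is then $r(r-1)$ minus the codimension, minus the sum of these labels. This is another form of Chou's formula \cite{Chou}.
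\end{remark}

\section{Local cohomology and proof of Theorem~\ref{thm:all}}\label{sec:lc}

\subsection{Du Bois singularities}
\begin{theorem}\label{thm:DB}
Every symmetric matrix Schubert variety $X_y$ is Du~Bois.
\end{theorem}
\begin{proof}
Assume $y\ne\id$. Let $\kappa_i$ be $1$ at the closers of $y$ and $0$ elsewhere. Define $c_k$ by \eqref{eq:ck}, and put $\Gamma=\sum_kc_k\operatorname{div}(f_k)$, an effective $\Q$-divisor. By Lemma~\ref{lem:cube}, $\Gamma$ is a limit of klt boundaries, so $(V,\Gamma)$ is log canonical. Every log canonical center of a log canonical pair is Du~Bois \cite[Theorem~1.4]{KK}. It therefore suffices to show that $X_y$ is such a center.

Let $\Sigma$ be the affine subspace through $A_y$ with coordinates $a_{ij}$ for $(i,j)\in D(y)$, $i\ge j$. The map $B\times\Sigma\to V$ is smooth near $(1,A_y)$, and it pulls $\Gamma$ back to $B\times\Gamma|_\Sigma$. So we need a divisorial valuation of $\Sigma$, centered at $A_y$, of log discrepancy zero.

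The cocharacter $\chi_i=y(i)-i$ fixes $A_y$. It acts on the coordinates of $\Sigma$ with weights
\[
\chi_i+\chi_j=(y(i)-j)+(y(j)-i)>0 .
\]
Each $f_k|_\Sigma$ is nonzero and homogeneous of weight $2(\chi_1+\dots+\chi_k)$. Since $2\sum_{k\ge i}c_k=n+1-i-\kappa_i$, the corresponding monomial valuation has log discrepancy
\[
\sum_i\chi_i(n+1-\mu^y_i)-\sum_i\chi_i(n+1-i-\kappa_i)=\sum_i\chi_i(\kappa_i-\kappa^y_i).
\]
Both $\kappa$ and $\kappa^y$ are compatible with $y$, so their difference is $y$-invariant. As $\chi_{y(i)}=-\chi_i$, the sum vanishes.
\end{proof}

\subsection{Standard modules}
We use $B$-equivariant mixed Hodge modules \cite{Saito}. For a clan $\gamma$ on $z$, put $d_\gamma=\dim O_z$. Let $M_\gamma$ be the extension by zero of $L_\gamma[d_\gamma]$ to $V^\circ$. It is perverse because $O_z$ is affine. Let $\IC_\gamma$ be the intermediate extension, which is pure of weight $d_\gamma$. We abbreviate $M_{\alt(w)}$ to $M_w$.

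As $V^\circ=\mathrm{GL}_n/\mathrm O_n$, we are in the setting of G.~Lusztig and D.~Vogan \cite{LV}. The composition factors of $M_\beta$ are $\IC_\beta$, once, and Tate twists $\IC_\gamma(-k)$ with $k\ge0$ and $d_\gamma<d_\beta$. For Hodge modules this is \cite[Theorem~1.1]{DV}. The Hodge shifts in that theorem cancel by conjugation symmetry, since our objects are defined over $\Q$.

Let $q$ denote the twist $(-1)$. The classes $\delta_\gamma=(-1)^{d_\gamma}[M_\gamma]$ and $\iota_\gamma=(-1)^{d_\gamma}[\IC_\gamma]$ are then two bases of one free $\Z[q]$-module. Let $\pi$ be the $\mathbb P^1$-bundle $[V^\circ/B]\to[V^\circ/P_i]$, and put $\Theta=\pi^*\pi_*$. On the three kinds of $i$-class, the formulas of \cite{LV} are:
\begin{itemize}
\item[(a)] $\Theta\delta_\beta=0$;
\item[(b)] $\Theta\delta_{\beta^+}=2\delta_{\beta^+}+\delta_{\beta_1}+\delta_{\beta_2}$ and $\Theta\delta_{\beta_1}=q\delta_{\beta_1}-\delta_{\beta_2}+(q-1)\delta_{\beta^+}$, and symmetrically for $\beta_2$;
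\item[(c)] $\Theta\delta_{\beta^+}=\delta_\beta+\delta_{\beta^+}$ and $\Theta\delta_\beta=q(\delta_\beta+\delta_{\beta^+})$.
\end{itemize}
To match the indexing, suppose that $i$ and $i+1$ are fixed. The fibers of $\pi$ meet the orbit in copies of $\C^\times$, along which $L_\beta$ has trivial monodromy exactly when the two signs differ. Moreover, removing two adjacent fixed points, or moving one past the end of an arc, does not change the remaining signs of an alternating clan.

The next statement is an instance of Vogan duality between $\mathrm{GL}_n(\mathbb R)$ and $\mathrm U(p,q)$ \cite{Vogan}. We give a direct proof.

\begin{lemma}\label{lem:mult}
The multiplicity $\mathsf m_\gamma(\beta)$ of the untwisted module $\IC_\gamma$ in $M_\beta$ is $1$ if $\beta\preceq\gamma$, and $0$ otherwise.
\end{lemma}
\begin{proof}
If $\gamma$ has no arcs, then its orbit is open and $\gamma$ is minimal for $\preceq$, so the claim is clear. Every other clan has the form $\gamma^+$, for some $i$ and some lower member $\gamma$ of an $i$-class. We induct on $\hat\ell$, working modulo $q$.

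If $\beta$ is lower, then $\IC_\beta$ is pulled back along $\pi$, so $\Theta\iota_\beta=(1+q)\iota_\beta\equiv\iota_\beta$. Otherwise $\IC_\beta$ is simple and not a pullback. Then $\Theta\IC_\beta[1]$ is perverse and pure of weight $d_\beta+1$. Its untwisted summands are those whose support has dimension $d_\beta+1$, and these can be read off from $\Theta\delta_\beta$. So $\Theta\iota_\beta$ is congruent to the sum of the $\iota_{\beta'}$ over the lower members $\beta'$ of the class of $\beta$.

Let $\phi_\gamma$ be the coefficient of $\iota_\gamma$ modulo $q$. We have shown that $\phi_{\gamma^+}=\phi_\gamma\circ(\Theta-1)$. Also, $\mathsf m_\gamma(\beta)=(-1)^{d_\beta-d_\gamma}\phi_\gamma(\delta_\beta)$. Substituting (a)--(c), we find that $\mathsf m_{\gamma^+}$ is constant on each $i$-class. For the three kinds, its value is
\[
\mathsf m_\gamma(\beta),\qquad \mathsf m_\gamma(\beta_1)+\mathsf m_\gamma(\beta_2)-\mathsf m_\gamma(\beta^+),\qquad \mathsf m_\gamma(\beta),
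\]
respectively. By induction and \eqref{eq:join}, this value is $1$ if some member of the class is $\preceq\gamma$, and $0$ otherwise. Now apply \eqref{eq:lift}.
\end{proof}

\begin{lemma}\label{lem:affine}
Every involution $w'\ne\id$ covers an involution $w$ such that $O_w\cup O_{w'}$ is affine.
\end{lemma}
\begin{proof}
Let $p^w_k$ be the minor on rows $[k]$ and columns $w([k])$. As for Schubert cells, $p^w_k$ is a $B$-eigenfunction on $X_w$. For $u\ge w$, it is nonzero on $O_u$ exactly when $u([k])=w([k])$. Note that $p^w_n=\det A$. Let $(a,b)$ be the arc of $w'$ with the smallest closer.

\smallskip\noindent\textsf{(Case 1: no fixed point lies between $a$ and $b$):}
Every position between $a$ and $b$ opens an arc that closes after $b$. Delete the arc $(a,b)$ to obtain $w$, which $w'$ covers. The product of the $p^w_k$ over $k\notin[a,b-1]$ is nonzero on $O_u\subseteq X_w$ exactly when $u$ agrees with $w$ outside $[a,b]$. An involution with this property also agrees with $w$ strictly between $a$ and $b$, so it is $w$ or $w'$. Hence $O_w\cup O_{w'}$ is a principal open subset of $X_w$.

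\smallskip\noindent\textsf{(Case 2: some fixed point lies between $a$ and $b$):}
Let $i+1$ be the first one, so that $i$ is an opener, and put $w=s_iw's_i$. For $e\ge0$, the eigenfunction $(p^{w'}_i)^e\prod_kp^{w'}_k$ on $X_{w'}$ is nonzero exactly on $O_{w'}$. If $\mu$ is its weight, it defines a section of $\mathcal O_{\mathbb P^1}(\mu_i-\mu_{i+1})$ on the closed subvariety $P_i\times^BX_{w'}$ of $\mathbb P^1\times V$. The set $w'([i])$ contains neither $i$ nor $i+1$, so each factor $p^{w'}_i$ adds $1$ to $\mu_i-\mu_{i+1}$. For large $e$ the bundle is therefore ample, and the nonvanishing locus $P_i\times^BO_{w'}$ is affine. Now use \eqref{eq:complex}.
\end{proof}

\begin{proposition}\label{prop:poset}
Let $j=\dim X_y-e$. On $V^\circ$, the multiplicity of the untwisted module $\IC_\gamma$ in the perverse cohomology ${}^pH^j(\Q_{X_y})$ is $\mathsf b_e(y,\gamma)$.
\end{proposition}
\begin{proof}
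Filter $X_y\cap V^\circ$ by orbit dimension. Since each $M_w$ is perverse, the modules ${}^pH^j(\Q_{X_y})$ are the cohomology of a complex
\[
C^j(y)=\bigoplus_{w\ge y,\ \dim O_w=j}M_w .
\]
A component $M_{w'}\to M_w$ of the differential vanishes unless $w'$ covers $w$. In that case it is the connecting map for $U=O_w\cup O_{w'}$. In particular, $C(y)$ is a quotient of $C(\id)$.

Suppose $U$ is affine. On $U$, the connecting map has simple source. It is nonzero, since otherwise the constant sheaf on the connected variety $U$ would split. So it is injective. Extension by zero from an affine variety is exact, so $M_{w'}\to M_w$ is injective as well.

Now apply the exact functor $\operatorname{Hom}(\IC_\gamma,\operatorname{gr}^W_{d_\gamma}(-))$, which measures the multiplicity of $\IC_\gamma$. By Lemma~\ref{lem:mult} and \eqref{eq:J}, it turns $C(\id)$ into a complex with basis $\J(\gamma)$. The boundary $\partial w'$ is a combination of elements covered by $w'$. By Lemma~\ref{lem:affine} and the last paragraph, $\partial w'\ne0$ for all $w'\neq\id$.

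After rescaling its basis, this is the augmented cellular chain complex of $\J(\gamma)\setminus\{\id\}$. Indeed, by induction on rank, $\partial w'$ is a nonzero top-dimensional cycle on the boundary sphere of the cell $w'$. It is therefore a nonzero multiple of the fundamental class.

In particular, every cover has a nonzero coefficient. If $y\in\J(\gamma)$, the same induction identifies the quotient complex spanned by $\{w\in\J(\gamma):w\ge y\}$ with the augmented cellular chain complex of $\{w\in\J(\gamma):w>y\}$. Here the cells of dimension $e-1$ lie in degree $j$. If $y\notin\J(\gamma)$, the quotient is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:all}}
We need two facts about the Hodge filtration $F$ on right $\mathcal D$-modules on $V$. Write $\mathbb D$ for duality.

First, if $X\subseteq V$ is Du~Bois, then naturally
\begin{equation}\label{eq:F0}
\Ext^{N-j}_S(\C[X],\omega_S)\cong F_0\,\mathbb D\bigl({}^pH^j(\Q_X)\bigr).
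\end{equation}
This is the dual of M.~Saito's identification of the graded de Rham complex of $\Q_X$ with the Du~Bois complex \cite{SaitoMHC}; see also \cite[Theorem~C]{MuP}.

Second, extend $\IC_\gamma$ to $V$ by intermediate extension. Then
\begin{equation}\label{eq:F0IC}
F_0\,\mathbb D(\IC_\gamma)=W_\gamma,\qquad F_0\,\mathbb D(\IC_\gamma(-k))=0\quad\text{for }k>0 .
\end{equation}
This follows from the description of the lowest Hodge piece of an intermediate extension as a direct image of a canonical sheaf \cite{SaitoK}, applied to the map $Y\to X_z$ of Section~\ref{sec:forms}.

\begin{theorem}\label{thm:Hochster}
If $y$ is padded, then $E_y^{\hat\ell(y)+e}$ has a finite $B$-equivariant filtration whose factors are modules $W_\gamma$. The factor $W_\gamma$ occurs $\mathsf b_e(y,\gamma)$ times.
\end{theorem}
\begin{proof}
Let $r=\lfloor n/2\rfloor$. The variety $X_y$ is a preimage under the smooth projection $A\mapsto A_{[r][r]}$, whose fibers are affine spaces. So every composition factor of ${}^pH^j(\Q_{X_y})$ is pulled back along this projection. Every symmetric $r\times r$ matrix extends to an invertible symmetric $n\times n$ matrix, so the support of each factor meets $V^\circ$.

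Hence all composition factors have the form $\IC_\gamma(-k)$ with $k\ge0$. Those with $k=0$ are counted by Proposition~\ref{prop:poset}. The functor $F_0\,\mathbb D$ is exact, by strictness. The result follows from Theorem~\ref{thm:DB}, \eqref{eq:F0}, and \eqref{eq:F0IC}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:Hochster} and Corollary~\ref{cor:W},
\[
\indeg E_y^{\hat\ell(y)+e}=\min\{N-\tfrac12\oraj(\gamma):\mathsf b_e(y,\gamma)\ne0\}.
\]
Substituting this into \eqref{eq:reg} gives the regularity. The variety $X_y$ is Cohen--Macaulay exactly when these modules vanish for all $e>0$, which gives the stated criterion.

Up to sign, the left side of \eqref{eq:K} is $\sum_\gamma\bigl(\sum_e(-1)^e\mathsf b_e(y,\gamma)\bigr)\ch W_\gamma$. Among the clans with nonzero coefficient, consider those that maximize $\oraj$. For each of them, the lexicographically largest weight in the lowest component of $W_\gamma$ is the weight of an eigenvector. These weights are distinct by Corollary~\ref{cor:W}, so the largest of them does not cancel. The lowest total $t$-degree is therefore $2N-\oraj(\gamma)$ for these clans, which gives $\deg\GO_y$.
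\end{proof}

\begin{example}
Let $y=35162478$, which is padded and has $\hat\ell(y)=5$. The clan $\alt(y)$ has $\oraj=12$, so it contributes $1$ to the regularity formula.

Now let $\gamma$ be the clan on $z=56341278$ with signs $+,-,-,+$ in positions $3,4,7,8$. Then $\nu(\gamma)=(\frac72,\frac52,3,2,\frac72,\frac52,2,1)$ and $\oraj(\gamma)=16$. Also, $\J(\gamma)=\{w\le z:h_3(w)\le1\}$. Its elements above $y$ are the two incomparable involutions $53261478$ and $36154278$, so $\mathsf b_1(y,\gamma)=1$. Thus $X_y$ is not Cohen--Macaulay, and $\gamma$ contributes $8-5-1=2$. In particular, the formula of Theorem~\ref{thm:vex} does not extend to all involutions.
\end{example}

\end{document}
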